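# A heat flow proof of the dimension-free Calderón–Vaillancourt bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour, Jager and Nourrigat bounded the $L^2(\mathbb R^n)$ norm of a Weyl operator by a product of $n$ factors $1+81\pi h\rho_j\delta_j$, where $\rho_j$ and $\delta_j$ control the derivatives of the symbol and $h\rho_j\delta_j\le 1$. We give a short, self-contained proof of this theorem. It combines the fundamental theorem of calculus, applied to the heat flow in each phase space variable, with one Cauchy–Schwarz inequality. The proof also replaces $81\pi$ by $5/4$ and gives a bound for every $h>0$.

*2020 Mathematics Subject Classification:* 35S05, 47G30.

## 1. Introduction

For $h>0$, the Weyl quantization of a symbol $F$ on $\mathbb R^{2n}$ is given formally by

$$(Op_h^{Weyl}(F)f)(x)=(2\pi h)^{-n}\int_{\mathbb R^{2n}}e^{\frac ih(x-y)\cdot\xi}\,F\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi. \tag{1.1}$$

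The Calderón–Vaillancourt theorem [C-V] controls its norm in $L^2(\mathbb R^n)$ by finitely many derivatives of $F$. Other proofs were found by Cordes [C], Kato [K] and Hwang [HW]. In all of them the constants depend on $n$.

Amour, Jager and Nourrigat [A-J-N1] obtained an estimate that can stay bounded as $n\to\infty$. Their method and their constant $81\pi$ reappear in the Weyl calculus on Wiener spaces [A-J-N2], [A-L-N]. They expand the operator around the anti-Wick quantization as a sum of hybrid operators. Each term is then estimated by computing its matrix elements between coherent states, integrating by parts and applying Schur's lemma.

The purpose of this note is to prove their theorem without these steps. Its hypothesis involves nonnegative numbers $M,\rho_1,\dots,\rho_n,\delta_1,\dots,\delta_n$, with the convention $0^0=1$.

**(H)** For all $\alpha,\beta\in\{0,1,2\}^n$, the function $\partial_x^\alpha\partial_\xi^\beta F$ is defined and continuous on $\mathbb R^{2n}$, and

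$$|\partial_x^\alpha\partial_\xi^\beta F|\le M\prod_{j=1}^n\rho_j^{\alpha_j}\delta_j^{\beta_j}. \tag{1.2}$$

**Theorem 1.1.** *Assume (H). For every $h>0$, $Op_h^{Weyl}(F)$ extends to a bounded operator on $L^2(\mathbb R^n)$, and*

$$\|Op_h^{Weyl}(F)\|\le M\prod_{j=1}^n\Big(1+\frac12h\rho_j\delta_j\Big)^2. \tag{1.3}$$

*In particular, if $h\rho_j\delta_j\le1$ for all $j$, then*

$$\|Op_h^{Weyl}(F)\|\le M\prod_{j=1}^n\Big(1+\frac54h\rho_j\delta_j\Big). \tag{1.4}$$

Theorem 1.1 of [A-J-N1] is (1.4) with $81\pi$ in place of $5/4$.

*Example 1.2.* Let $\Phi$ be a smooth function on $\mathbb R^3$. Suppose that $\Phi$ and its derivatives of order at most two in each variable are bounded by $1$. Given positive numbers $\varepsilon_j$, consider the nearest-neighbour symbol

$$F_n(x,\xi)=\prod_{j<n}\Phi(\varepsilon_jx_j,\ \varepsilon_j\xi_j,\ \varepsilon_{j+1}x_{j+1}).$$

Each $x_j$ occurs in at most two factors and each $\xi_j$ in at most one. By Leibniz's rule, (H) holds with $M=1$, $\rho_j=2\varepsilon_j$ and $\delta_j=\varepsilon_j$. Hence $\|Op_h^{Weyl}(F_n)\|\le\exp\big(2h\sum_j\varepsilon_j^2\big)$ for all $n$ and $h$.

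The idea of expanding around the anti-Wick operator is taken from [A-J-N1]. What changes here is the treatment of the remainder. We run the heat flow in each of the $2n$ variables separately, and we write the remainder as an integral of smoothed second derivatives. Smoothing for a time $\tau$ in one variable contributes a factor $(4\tau)^{-1/2}$ to the operator norm. This factor is integrable at $\tau=0$, so all the terms are covered by a single estimate, Lemma 2.1.

That lemma is known in substance. It follows from the averaging inequality of the Cordes–Kato method [C], [K] and the value of the trace norm of an operator with Gaussian symbol. Such operators go back at least to Cahill and Glauber [C-G], and related heat flow estimates are due to Berger and Coburn [B-C]. The closest work is that of Dereziński and Karczmarczyk [D-K, formula (1.4) and Section 15]. They use this trace norm to obtain a Calderón–Vaillancourt inequality with an explicit constant depending on the dimension. We prove the lemma directly, without trace class operators. The last step, Cauchy–Schwarz followed by Plancherel, is in the spirit of [HW].

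## 2. Heat flow and Weyl quantization

For $f,g\in\mathcal S(\mathbb R^n)$, the Wigner function

$$W(z,\zeta)=(2\pi)^{-n}\int_{\mathbb R^n}e^{iu\cdot\zeta}f\Big(z-\frac u2\Big)\overline{g\Big(z+\frac u2\Big)}\,du \tag{2.1}$$

belongs to $\mathcal S(\mathbb R^{2n})$. For a bounded symbol, the precise meaning of (1.1) is the usual one (see [F, Chapter 2]):

$$\langle Op_h^{Weyl}(F)f,g\rangle=\int_{\mathbb R^{2n}}F(z,h\zeta)\,W(z,\zeta)\,dz\,d\zeta. \tag{2.2}$$

Replacing $F(x,\xi)$ by $F(x,h\xi)$, and $\delta_j$ by $h\delta_j$, we may take $h=1$. We then write $Op$ for $Op_1^{Weyl}$. We may also suppose that all $\rho_j$ and $\delta_j$ are positive, because (H) is preserved when they are increased and the right side of (1.3) is continuous in them.

The variables $x$ and $\xi$ will be treated alike. Put

$$Z=(x,\xi),\qquad \partial_k=\frac{\partial}{\partial Z_k},\qquad (r_1,\dots,r_{2n})=(\rho_1,\dots,\rho_n,\delta_1,\dots,\delta_n).$$

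For $E\subseteq\{1,\dots,2n\}$, let $D_E=\prod_{k\in E}\partial_k^2$. By (H),

$$\|D_EF\|_\infty\le M\prod_{k\in E}r_k^2. \tag{2.3}$$

For $\tau\in(0,\infty)^{2n}$, let $\gamma_\tau$ be the heat kernel with time $\tau_k$ in the variable $Z_k$:

$$\gamma_\tau(Z)=\prod_{k=1}^{2n}(4\pi\tau_k)^{-1/2}e^{-Z_k^2/4\tau_k}.$$

The first lemma, proved in Section 3, is the only operator estimate that we need.

**Lemma 2.1.** *Suppose that $16\,\tau_j\tau_{n+j}\le1$ for $1\le j\le n$. Then, for every bounded measurable function $G$ on $\mathbb R^{2n}$,*

$$\|Op(\gamma_\tau*G)\|\le\|G\|_\infty\prod_{k=1}^{2n}(4\tau_k)^{-1/2}. \tag{2.4}$$

When every $\tau_k$ equals $1/4$, this is the familiar bound for anti-Wick operators.

The second lemma, proved in Section 4, recovers $F$ from its smoothed derivatives. Fix $a\in(0,\infty)^{2n}$. Let $m_E$ be the product measure on $\prod_k(0,a_k]$ whose $k$-th factor is Lebesgue measure if $k\in E$, and the unit mass at $a_k$ if $k\notin E$.

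**Lemma 2.2.** *Under (H), we have at every point of $\mathbb R^{2n}$*

$$F=\sum_{E\subseteq\{1,\dots,2n\}}(-1)^{|E|}\int\gamma_\tau*D_EF\ dm_E(\tau). \tag{2.5}$$

*End of the proof of Theorem 1.1.* Choose $a$ with $16\,a_ja_{n+j}\le1$ for all $j$. Lemma 2.1 then applies to every $\tau$ occurring in (2.5).

Insert (2.5) into (2.2). The integrals can be exchanged, since $W$ is integrable, the measures $m_E$ are finite and $|\gamma_\tau*D_EF|\le\|D_EF\|_\infty$. Using (2.3), (2.4) and $\int_0^{a_k}(4t)^{-1/2}dt=\sqrt{a_k}$, we obtain

$$|\langle Op(F)f,g\rangle|\le M\|f\|_2\|g\|_2\sum_E\ \prod_{k\in E}r_k^2\sqrt{a_k}\ \prod_{k\notin E}(4a_k)^{-1/2}.$$

The sum over $E$ is the expansion of $\prod_k(4a_k)^{-1/2}(1+2a_kr_k^2)$. Thus $Op(F)$ is bounded, and

$$\|Op(F)\|\le M\prod_{j=1}^n\frac{(1+2a_j\rho_j^2)(1+2a_{n+j}\delta_j^2)}{4\sqrt{a_ja_{n+j}}}. \tag{2.6}$$

Take $a_j=\delta_j/(4\rho_j)$ and $a_{n+j}=\rho_j/(4\delta_j)$. Each denominator equals $1$ and each numerator equals $(1+\frac12\rho_j\delta_j)^2$, which proves (1.3). Since $(1+\theta/2)^2\le1+5\theta/4$ for $0\le\theta\le1$, (1.4) follows. $\square$

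*Remark 2.3.* For an index $j$ with $\rho_j\delta_j>2$, one can take instead $a_j=1/(2\rho_j^2)$ and $a_{n+j}=1/(2\delta_j^2)$. The $j$-th factor in (2.6) then becomes $2\rho_j\delta_j$. As $(1+\theta/2)^2\le1+2\theta$ for $0\le\theta\le2$, a bound with linear factors holds for every $h>0$:

$$\|Op_h^{Weyl}(F)\|\le M\prod_{j=1}^n(1+2h\rho_j\delta_j).$$

## 3. Proof of Lemma 2.1

Write $\tau=(s,t)$ with $s,t\in(0,\infty)^n$. The product in (2.4) is then $K=\prod_j(16s_jt_j)^{-1/2}$. Since $\gamma_\tau$ is even, (2.2) gives

$$\langle Op(\gamma_\tau*G)f,g\rangle=\int_{\mathbb R^{2n}} G\,(\gamma_\tau*W)\,dZ.$$

It therefore suffices to show that

$$\|\gamma_\tau*W\|_{L^1(\mathbb R^{2n})}\le K\|f\|_2\|g\|_2. \tag{3.1}$$

All the integrals below converge absolutely. Convolving (2.1) in $\zeta$ multiplies its integrand by $\exp(-\sum_j t_ju_j^2)$. After the change of variables $x=z+u/2$, $y=z-u/2$, we find

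$$(\gamma_\tau*W)(q,p)=(2\pi)^{-n}\iint N(x-q,y-q)\,e^{i(x-y)\cdot p}f(y)\overline{g(x)}\,dx\,dy, \tag{3.2}$$

where

$$N(u,v)=\prod_{j=1}^n(4\pi s_j)^{-1/2}\exp\Big(-\frac{(u_j+v_j)^2}{16s_j}-t_j(u_j-v_j)^2\Big).$$

We now separate the variables $u$ and $v$. By the parallelogram law, the $j$-th exponent equals

$$-2t_j(u_j^2+v_j^2)-c_j(u_j+v_j)^2,\qquad c_j=\frac1{16s_j}-t_j.$$

The hypothesis of the lemma says exactly that $c_j\ge0$. Hence $\exp(-\sum_jc_jz_j^2)=\int e^{iw\cdot z}d\mu(w)$ for a probability measure $\mu$ on $\mathbb R^n$. This measure is the product of the centred Gaussian laws of variance $2c_j$, with the unit mass at $0$ when $c_j=0$. Consequently

$$N(u,v)=K\,\varphi(u)\varphi(v)\int e^{iw\cdot(u+v)}d\mu(w),\qquad\varphi(u)=\prod_{j=1}^n\Big(\frac{4t_j}\pi\Big)^{1/4}e^{-2t_ju_j^2}, \tag{3.3}$$

and $\|\varphi\|_2=1$. Set

$$Tf(q,p)=(2\pi)^{-n/2}\int_{\mathbb R^n}e^{-iy\cdot p}\varphi(y-q)f(y)\,dy.$$

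Plancherel's theorem in $p$, followed by integration in $q$, gives $\|Tf\|_{L^2(\mathbb R^{2n})}=\|f\|_2$. Substituting (3.3) into (3.2), we get

$$(\gamma_\tau*W)(q,p)=K\int e^{-2iw\cdot q}\ Tf(q,p-w)\ \overline{Tg(q,p+w)}\ d\mu(w).$$

For each $w$, the Cauchy–Schwarz inequality bounds the $L^1(dq\,dp)$ norm of the integrand by $\|f\|_2\|g\|_2$. Since $\mu$ is a probability measure, (3.1) follows. $\square$

## 4. Proof of Lemma 2.2

Let $e^{t\partial_k^2}$ denote convolution with $(4\pi t)^{-1/2}e^{-Z_k^2/4t}$ in the variable $Z_k$ alone. Suppose that $U$, $\partial_kU$ and $\partial_k^2U$ are bounded and continuous. The heat equation for the kernel and two integrations by parts give

$$\frac d{dt}e^{t\partial_k^2}U=e^{t\partial_k^2}\partial_k^2U\qquad(t>0).$$

Moreover, $e^{t\partial_k^2}U\to U$ pointwise as $t\to0$. Integrating over $(0,a_k]$, we obtain

$$U=e^{a_k\partial_k^2}U-\int_0^{a_k}e^{t\partial_k^2}\partial_k^2U\,dt. \tag{4.1}$$

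Apply (4.1) to $F$ with $k=2n$. Then apply it with $k=2n-1$ to the functions $F$ and $\partial_{2n}^2F$ that appear on the right, and continue down to $k=1$. At step $k$ the identity is applied to the functions $D_EF$ with $E\subseteq\{k+1,\dots,2n\}$, and these have the required regularity by (H).

After $2n$ steps there is one term for each $E\subseteq\{1,\dots,2n\}$, namely the set of indices at which the integral term of (4.1) was selected. All the functions involved are bounded and all the measures are finite. By Fubini's theorem, this term equals $(-1)^{|E|}\int\gamma_\tau*D_EF\,dm_E(\tau)$, which proves (2.5). $\square$

## References

[A-J-N1] L. Amour, L. Jager, J. Nourrigat, *On bounded pseudodifferential operators in a high-dimensional setting*, Proc. Amer. Math. Soc. **143** (2015), 2057–2068; arXiv:1303.1972.

[A-J-N2] L. Amour, L. Jager, J. Nourrigat, *On bounded pseudodifferential operators in Wiener spaces*, arXiv:1412.1577.

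[A-L-N] L. Amour, R. Lascar, J. Nourrigat, *Weyl calculus in Wiener spaces and in QED*, arXiv:1610.06379.

[B-C] C. A. Berger, L. A. Coburn, *Heat flow and Berezin–Toeplitz estimates*, Amer. J. Math. **116** (1994), 563–590.

[C-G] K. E. Cahill, R. J. Glauber, *Ordered expansions in boson amplitude operators*, Phys. Rev. **177** (1969), 1857–1881.

[C-V] A. P. Calderón, R. Vaillancourt, *A class of bounded pseudo-differential operators*, Proc. Nat. Acad. Sci. U.S.A. **69** (1972), 1185–1187.

[C] H. O. Cordes, *On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators*, J. Funct. Anal. **18** (1975), 115–131.

[D-K] J. Dereziński, M. Karczmarczyk, *Quantization of Gaussians*, arXiv:1701.07297.

[F] G. B. Folland, *Harmonic analysis in phase space*, Annals of Mathematics Studies **122**, Princeton University Press, 1989.

[HW] I. L. Hwang, *The $L^2$-boundedness of pseudodifferential operators*, Trans. Amer. Math. Soc. **302** (1987), 55–76.

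[K] T. Kato, *Boundedness of some pseudo-differential operators*, Osaka J. Math. **13** (1976), 1–9.
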